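\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Lbb{\mathbb{L}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\M{\mathscr M_k^{\hat\mu}}
\def\ord{\operatorname{ord}}
\def\Spec{\operatorname{Spec}}
\def\Spf{\operatorname{Spf}}
\def\m{\mathfrak m}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\eps{\varepsilon}

\title[An elementary proof of the motivic Thom-Sebastiani theorem]{\bf An elementary proof of the motivic Thom-Sebastiani theorem for regular and formal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the motivic Thom-Sebastiani theorem that treats regular functions and formal power series together. It rests on a single weighted homogeneous polynomial, the coefficient of $t^m$ in $f(\varphi(t))$, considered on the whole space of $m$-jets $\varphi$. Neither model theory nor a theory of motivic integration is needed. The formula for formal functions, which L\^e proved in a localization of the monodromic Grothendieck ring $\M$, is obtained in $\M$ itself.
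\end{abstract}
\maketitle

\section{Introduction}
For two germs of functions $f$ and $g$ in separate variables, write $f\oplus g$ for the germ $f(x)+g(y)$. Sebastiani and Thom \cite{ST} showed that, for isolated complex singularities, the monodromy of $f\oplus g$ is the tensor product of those of $f$ and $g$. In terms of the motivic Milnor fiber $\mathscr S_f$ and the convolution product $*$, the corresponding statement is
\begin{equation}\label{TS}
1-\mathscr S_{f\oplus g}=(1-\mathscr S_f)*(1-\mathscr S_g).
\end{equation}
For regular functions it is due to Denef-Loeser \cite{DL3, DL4} and Looijenga \cite{Loo}. Guibert-Loeser-Merle \cite{GLM} recovered it from iterated vanishing cycles, Fichou-Yin \cite{FY} obtained related formulas by Hrushovski-Kazhdan integration, and Descombes-Scholbach \cite{DS} have recently lifted it to motivic sheaves.

The potentials in Kontsevich-Soibelman's Donaldson-Thomas theory \cite{KS} are only formal power series. For these, L\^e \cite{Le} proved (\ref{TS}) after inverting the classes $1-\Lbb^i$, by combining Hrushovski-Kazhdan integration with motivic integration on special formal schemes. We prove both versions at once, without this localization. Beyond the definitions, which involve resolution of singularities, we use only standard algebraic geometry.

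The earlier proofs by arcs sort the pairs $(\varphi,\psi)$ according to the orders of $f(\varphi)$ and $g(\psi)$, and must account for the pairs whose leading terms cancel. We never compare these orders. Let $f_m(\varphi)$ be the coefficient of $t^m$ in $f(\varphi(t))$, a polynomial on the affine space of \emph{all} $m$-jets at the origin of $\A^d_k$, and put
$$\eps_m(f)=\big([f_m^{-1}(0)]-[f_m^{-1}(1)]\big)\Lbb^{-md}.$$
Since $(f\oplus g)_m=f_m\oplus g_m$, the identity $\eps_m(f\oplus g)=\eps_m(f)*\eps_m(g)$ is little more than the definition of $*$. One explicit change of the parameter $t$ shows that the jets with $\ord f(\varphi)<m$ contribute nothing to $\eps_m(f)$. It follows that the sequence $\eps_m(f)$ satisfies a linear recurrence, and that extending it backwards gives $\eps_0(f)=1-\mathscr S_f$. For instance, $\eps_m(xy)=\Lbb^{1-m}$ and $1-\mathscr S_{xy}=\Lbb$. Thus (\ref{TS}) is the case $m=0$ of the identity above.

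The closest earlier works are \cite{DL3} and \cite{Loo}. The plan of finding a multiplicative sequence and passing to a limit is Denef-Loeser's. Guided by a formula for $p$-adic exponential integrals, they \emph{define} their sequence by an analogue of the right side of (\ref{contact}) below, and its multiplicativity is then their main theorem. Its real counterpart is the modified zeta function of \cite{KP} and \cite{Cam}. Our simplification is to start from $\eps_m(f)$, which is an exponential sum in the spirit of Cluckers-Loeser \cite{CL}, and to prove (\ref{contact}), a statement about one function only. Reparametrization of arcs is already used in \cite{Loo}. The description of $*$ by homogeneous functions is as in \cite{GLM}, and the two fibers of a weighted homogeneous polynomial are familiar in Donaldson-Thomas theory (see \cite{NP}).

Sections \ref{prelim} and \ref{formal} contain the definitions and the statements, Theorem \ref{TSregular} for regular functions and Theorem \ref{TSformal} for formal ones. In Section \ref{DLsection} we derive Denef-Loeser's formula for the zeta function, for any formal series, from Hensel's lemma. Section \ref{jets} is the core of the argument, and Section \ref{end} concludes.

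\section{Preliminaries}\label{prelim}
The field $k$ is algebraically closed of characteristic zero, and $R=k[[t]]$. Varieties are reduced, separated and of finite type over $k$, and their points are $k$-points.

\subsection{Grothendieck rings}
Let $\hat\mu=\varprojlim\mu_m$. We consider $\hat\mu$-actions that factor through some $\mu_m$ and whose orbits lie in affine open subsets. The ring $K_0^{\hat\mu}(\mathrm{Var}_k)$ is generated by the classes of varieties with such an action. The relations are additivity with respect to stable closed subvarieties, and $[X\times\A_k^n,\sigma]=[X\times\A_k^n,\sigma']$ for any two affine liftings $\sigma,\sigma'$ of an action on $X$. Inverting $\Lbb=[\A_k^1]$ gives $\M$. Inverting also the $1-\Lbb^i$, $i\geq1$, gives $\mathscr M_{k,\mathrm{loc}}^{\hat\mu}$. We shall use three standard rules.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(i)] If $X\to X'$ is a bijective equivariant morphism, then $[X]=[X']$.
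\item[(ii)] If $X\to B$ is an equivariant affine bundle of rank $n$, with the group acting by affine maps between the fibers, then $[X]=[B]\Lbb^n$. In particular, $\Gm$ has class $\Lbb-1$ when $\mu_m$ acts on it through any character.
\item[(iii)] Let $\Gm$ act on $\A_k^n$ with positive weights, and let $V$ be a stable subvariety. Then $V$ has the same class for the induced $\mu_m$-action as for the trivial one.
\end{itemize}
\end{lemma}

\begin{proof}
Over a dense open subset of the target, the morphism in (i) is an isomorphism, because the characteristic is zero, and the bundle in (ii) is trivial. Intersect the translates of this subset to make it stable, and use Noetherian induction.

For (iii), cut $V$ by the coordinate hyperplanes, so that $V\subset\Gm^s$. We may assume $s\geq 1$. After a monomial change of coordinates the action is $(\lambda^wv_1,v_2,\dots,v_s)$ with $w>0$. Then $V=\Gm\times V'$ with trivial action on $V'$, and (ii) applies.
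\end{proof}

\subsection{Motivic Milnor fiber}\label{zeta}
Fix $d\geq1$, and let $\mathscr L_m=(tR/t^{m+1}R)^d\cong\A_k^{md}$ be the space of $m$-jets at the origin. The group $\Gm$ acts on it with positive weights, by $(\lambda\cdot\varphi)(t)=\varphi(\lambda t)$. For $f\in k[[x_1,\dots,x_d]]$ with $f(0)=0$, write
$$f(\varphi(t))\equiv f_1(\varphi)t+\dots+f_m(\varphi)t^m \mod t^{m+1}.$$
Each $f_j$ is a polynomial in the coefficients of $\varphi$ modulo $t^{j+1}$, and $f_j(\lambda\cdot\varphi)=\lambda^jf_j(\varphi)$. Inside $\{f_1=\dots=f_{m-1}=0\}\subset\mathscr L_m$, define three subvarieties with $\mu_m$-action by
$$\mathscr V_m:\ f_m=0,\qquad \mathscr X_m:\ f_m=1,\qquad \mathscr X'_m:\ f_m\neq0.$$
The motivic zeta function of $f$ and its naive version are
$$Z_f(T)=\sum_{m\geq1}[\mathscr X_m]\Lbb^{-md}T^m,\qquad Z'_f(T)=\sum_{m\geq1}[\mathscr X'_m]\Lbb^{-md}T^m.$$

Suppose that $f$ is the Taylor series, in local coordinates at $\x$, of a regular function on a smooth variety. Then $Z_f(T)$ is Denef-Loeser's local zeta function of that function, and the {\it motivic Milnor fiber} at $\x$ is $\mathscr S_{f,\x}=-\lim_{T\to\infty}Z_f(T)$ (see \cite{DL1, DL4}). The limit is the $\M$-linear map that sends a product of $s$ fractions $\Lbb^aT^b/(1-\Lbb^aT^b)$, with $b\geq1$, to $(-1)^s$. One puts $\mathscr S^\phi_{f,\x}=(-1)^{d-1}(\mathscr S_{f,\x}-1)$.

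\subsection{The theorem for regular functions}
For $c\in\{0,1\}$, let $F_c^m\subset\Gm^2$ be the curve $u^m+v^m=c$. Given varieties $X$ and $W$ with $\mu_m$-action, let $F_c(X,W)$ be the quotient of $F_c^m\times X\times W$ by $(\xi u,\eta v,x,w)\sim(u,v,\xi x,\eta w)$ for $\xi,\eta\in\mu_m$. The group $\mu_m$ acts on it by scaling $(u,v)$. The convolution product on $\M$ is the commutative $\mathbb Z[\Lbb^{\pm1}]$-bilinear operation given by
$$[X]*[W]=[F_0(X,W)]-[F_1(X,W)].$$
Note that
\begin{equation}\label{unit}
[X]*[W]=[X][W]\quad\text{if the action on $W$ is trivial.}
\end{equation}
Indeed, in this case $v$ can be eliminated, so that $F_0(X,W)=(\Gm\times^{\mu_m}X)\times W$ and $F_1(X,W)$ is its open part $u^m\neq1$. The complement is $X\times W$.

\begin{theorem}[\cite{DL3}, \cite{Loo}]\label{TSregular}
Let $f$ and $g$ be regular functions on smooth varieties, vanishing at points $\x$ and $\y$. Then $\mathscr S^\phi_{f\oplus g,(\x,\y)}=\mathscr S^\phi_{f,\x}*\mathscr S^\phi_{g,\y}$ in $\M$.
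\end{theorem}

\section{The formula for formal functions}\label{formal}
\subsection{The motivic Milnor fiber of a power series}\label{resolution}
Let $f\in k[[x]]=k[[x_1,\dots,x_d]]$ be nonzero, with $f(0)=0$. By resolution of singularities (\cite{Hi}, \cite{Tem}), there is a blowing up $h:Y\to\Spec k[[x]]$, with center supported in $\{f=0\}$, such that $Y$ is regular and the divisor $\sum_{i\in J}N_iE_i$ of $f\circ h$ has strict normal crossings. The reduced fiber $Y_0=h^{-1}(0)$ is a projective variety. It is partitioned by the subvarieties $E_I^\circ$, $\emptyset\neq I\subset J$, where $E_I^\circ$ consists of the points \emph{of $Y_0$} that lie on $E_i$ exactly for $i\in I$.

Near a point of $E_I^\circ$ we have $f\circ h=u\prod_{i\in I}y_i^{N_i}$, with $u$ a unit and $y_i$ an equation of $E_i$. Let $m_I=\gcd(N_i)_{i\in I}$. The equations $w^{m_I}u=1$ glue to a covering $\widetilde E_I^\circ\to E_I^\circ$, on which $\mu_{m_I}$ acts by scaling $w$. Following \cite{KS} and \cite[Section 3.1]{Le}, set
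\begin{equation}\label{defS}
\mathscr S_f=\sum_{\emptyset\neq I\subset J}(1-\Lbb)^{|I|-1}[\widetilde E_I^\circ],\qquad \mathscr S_f^\phi=(-1)^{d-1}(\mathscr S_f-1).
\end{equation}
For $f=0$ we take $J=\emptyset$, so that $\mathscr S_f=0$.

In \cite{Le} this class is written $\mathscr S_{\mathfrak f,0}$. It is defined there by the same sum on any resolution of the formal scheme $\Spf k[[t,x]]/(f-t)=\Spf k[[x]]$, and the completion of $h$ along $Y_0$ is such a resolution.

\subsection{Statement of the result}
\begin{theorem}\label{TSformal}
Let $f\in k[[x_1,\dots,x_{d_1}]]$ and $g\in k[[y_1,\dots,y_{d_2}]]$ vanish at the origin. Then $\mathscr S^\phi_{f\oplus g}=\mathscr S^\phi_f*\mathscr S^\phi_g$ in $\M$.
\end{theorem}

The image of this identity in $\mathscr M_{k,\mathrm{loc}}^{\hat\mu}$ is the main theorem of \cite{Le}.

\section{Extension of Denef-Loeser's formula}\label{DLsection}
We keep the notation of Subsection \ref{resolution}.

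\begin{proposition}\label{DL}
There are integers $\nu_i\geq1$, $i\in J$, such that
$$Z_f(T)=\sum_{I\neq\emptyset}(\Lbb-1)^{|I|-1}[\widetilde E_I^\circ]\prod_{i\in I}q_i,\qquad Z'_f(T)=\sum_{I\neq\emptyset}(\Lbb-1)^{|I|}[E_I^\circ]\prod_{i\in I}q_i,$$
where $q_i=\Lbb^{-\nu_i}T^{N_i}/(1-\Lbb^{-\nu_i}T^{N_i})$. In particular, $\mathscr S_f=-\lim_{T\to\infty}Z_f(T)$, whatever the choice of $h$.
\end{proposition}

For regular functions this is Denef-Loeser's formula \cite{DL1, DL4}. Analogues for integrals of gauge forms on formal schemes are found in \cite{Ni} and \cite{LN}. We give a direct proof, which adapts the Hensel argument behind \cite[Lemma 3.4]{DL2}. The case $f=0$ is trivial, so let $f\neq0$. We first write $h$ in coordinates.

\begin{lemma}\label{charts}
There are integers $\nu_i\geq1$ and a finite partition of each $E_I^\circ$ into affine subvarieties $S$, each equipped with a unit $u$ as in Subsection \ref{resolution}, an embedding $I\subset\{1,\dots,d\}$ and a tuple $H_S\in\mathcal O(S)[[z_1,\dots,z_d]]^d$ without constant term, such that the following hold.
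\begin{itemize}
\item[(i)] For $p\in S$, the series $f(H_S(p,z))$ and $\det\partial_zH_S(p,z)$ are units of $k[[z]]$ times $\prod_{i\in I}z_i^{N_i}$ and $\prod_{i\in I}z_i^{\nu_i-1}$, respectively. The first unit has constant term $u(p)$.
\item[(ii)] Every $\varphi\in(tR)^d$ with $f(\varphi)\neq0$ equals $H_S(p,\gamma)$ for exactly one triple $(S,p,\gamma)$ with $p\in S$ and $\gamma\in(tR)^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in Y_0$, the ring $\mathcal O_{Y,p}$ is regular of dimension $d$, with residue field $k$. Given $p_0\in E_I^\circ$, extend $(y_i)_{i\in I}$ to a regular system of parameters $y_1,\dots,y_d$ at $p_0$, defined on a small affine open set $U\subset Y$. Put $U_0=U\cap Y_0$. Let $\mathcal I$ be the kernel of the multiplication map from the Noetherian ring $A=\mathcal O(U_0)\otimes_k\mathcal O(U)$ to $\mathcal O(U_0)$. The fiber of $\mathcal I/\mathcal I^2$ at $p\in U_0$ is $\m_p/\m_p^2$. By Nakayama's lemma, after shrinking $U$, the elements $z_j=1\otimes y_j-y_j\otimes1$ generate $\mathcal I/\mathcal I^2$. Hence $\mathcal O(U_0)[[z]]$ maps onto the $\mathcal I$-adic completion of $A$. Let $H$ be a preimage of the tuple $1\otimes(x\circ h)$. Specializing at any $p\in U_0$, we get $\widehat{\mathcal O}_{Y,p}=k[[z]]$ with $z=y-y(p)$, and $H(p,z)$ is the Taylor expansion of $h$ at $p$. Finitely many sets $U$ cover $E_I^\circ$. Make them disjoint and restrict $H$ to obtain the $S$ and the $H_S$.

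For $p\in S$ and $i\in I$ we have $z_i=y_i$, which gives the assertion on $f(H_S)$. The determinant generates, in $\widehat{\mathcal O}_{Y,p}$, the zeroth Fitting ideal of $\Omega_{Y/k[[x]]}$. This ideal is therefore locally principal. It is trivial outside $\bigcup E_i$, so it defines a divisor $\sum(\nu_i-1)E_i$. This proves (i).

As $h$ is proper and is an isomorphism over $\{f\neq0\}$, the arc $\varphi:\Spec R\to\Spec k[[x]]$ in (ii) has a unique lifting to $Y$. A lifting is a point $p\in Y_0$ together with a local $k$-homomorphism $\widehat{\mathcal O}_{Y,p}\to R$, $z\mapsto\gamma$, such that $H_S(p,\gamma)=\varphi$.
\end{proof}

\begin{lemma}\label{hensel}
Let $H\in k[[z_1,\dots,z_d]]^d$, $\gamma\in(tR)^d$ and $D=\partial_zH(\gamma)$. If $r\geq\ord\det D$, then $t^rR^d\subset DR^d$ and
$$H(\gamma+t^{r+1}R^d)=H(\gamma)+t^{r+1}DR^d.$$
\end{lemma}

\begin{proof}
By Cramer's rule, $t^rD^{-1}$ has entries in $R$. Taylor's formula gives
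$$H(\gamma+t^{r+1}w)=H(\gamma)+t^{r+1}D\big(w+t^{r+1}D^{-1}Q(w)\big),$$
where $Q$ is a tuple of power series whose coefficients lie in $R$ and tend to $0$. The map $t^{r+1}D^{-1}Q$ is a $t$-adic contraction of $R^d$, so its sum with the identity is a bijection of $R^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DL}]
Fix $m\geq1$, and let $C$ be the set of $\varphi\in(tR)^d$ whose $m$-jet lies in $\mathscr X_m$. By Lemma \ref{charts}, $C$ is in bijection with the set of triples $(S,p,\gamma)$ for which the leading terms $c_it^{a_i}$ of the $\gamma_i$, $i\in I$, satisfy
\begin{equation}\label{leading}
\sum_{i\in I}N_ia_i=m,\qquad u(p)\prod_{i\in I}c_i^{N_i}=1.
\end{equation}
Only finitely many pairs $(S,a)$ occur. The matrix $D=\partial_zH_S(p,\gamma)$ has determinant of order $e(a)=\sum_{i\in I}(\nu_i-1)a_i$. Choose $r$ at least equal to $m$ and to all the $e(a)$. For given $(S,a)$, the conditions on $(p,\gamma)$ depend only on $\gamma$ modulo $t^{r+1}$, and define a $\mu_m$-stable subvariety $B_{S,a}\subset S\times\mathscr L_r$. We regard $r$-jets as polynomials of degree at most $r$.

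By Lemma \ref{hensel}, $C$ is the disjoint union of the sets $H_S(p,\gamma)+t^{r+1}DR^d$, over all $(S,a)$ and $(p,\gamma)\in B_{S,a}$, and each of these sets is invariant under translation by $t^{2r+1}R^d$. So their images in $\mathscr L_{2r}$ partition the image of $C$, which is $\mathscr X_m\times\A_k^{(2r-m)d}$. For given $(S,a)$ these images are affine subspaces of constant dimension $rd-e(a)$. They form an affine subbundle of $B_{S,a}\times\mathscr L_{2r}$, because $H_S(p,\gamma)$ and $D$ modulo $t^{2r+1}$ are regular functions of $(p,\gamma)$. This subbundle is $\mu_m$-stable, because $H_S$ commutes with the substitution $t\mapsto\xi t$. By Lemma \ref{rules}(i) and (ii),
$$[\mathscr X_m]\Lbb^{(2r-m)d}=\sum_{S,a}[B_{S,a}]\Lbb^{rd-e(a)}.$$

To compute $[B_{S,a}]$, complete $w=\prod c_i^{N_i/m_I}$ to a system of monomial coordinates on $\Gm^I$. The second condition in (\ref{leading}) becomes $w^{m_I}u(p)=1$, and $\xi\in\mu_m$ multiplies $w$ by $\xi^{m/m_I}$. This is the part $\widetilde S$ of $\widetilde E_I^\circ$ over $S$, with its action. The other $|I|-1$ coordinates on the torus and the remaining $rd-\sum a_i$ coefficients of $\gamma$ are free, and $\mu_m$ acts on them through characters. Hence $[B_{S,a}]=[\widetilde S](\Lbb-1)^{|I|-1}\Lbb^{rd-\sum a_i}$, and
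$$[\mathscr X_m]\Lbb^{-md}=\sum_{I\neq\emptyset}(\Lbb-1)^{|I|-1}[\widetilde E_I^\circ]\sum_{a\in\mathbb Z_{>0}^I,\ \sum N_ia_i=m}\Lbb^{-\sum\nu_ia_i}.$$
Summing over $m$ gives the formula for $Z_f$. For $Z'_f$, drop the second condition in (\ref{leading}), which replaces $[\widetilde S](\Lbb-1)^{|I|-1}$ by $[S](\Lbb-1)^{|I|}$.
\end{proof}

\section{A Thom-Sebastiani formula on jets}\label{jets}
For $f\in k[[x_1,\dots,x_d]]$ with $f(0)=0$ and for $m\geq1$, the fibers of $f_m:\mathscr L_m\to\A_k^1$ over $0$ and $1$ are $\mu_m$-stable. As in the introduction, set
$$\eps_m(f)=\big([f_m^{-1}(0)]-[f_m^{-1}(1)]\big)\Lbb^{-md}\in\M.$$

\begin{proposition}\label{mult}
For $m\geq1$, we have $\eps_m(f\oplus g)=\eps_m(f)*\eps_m(g)$.
\end{proposition}

\begin{proof}
Put $V_c=f_m^{-1}(c)$ and $W_c=g_m^{-1}(c)$. We have $(f\oplus g)_m(\varphi,\psi)=f_m(\varphi)+g_m(\psi)$. By homogeneity, $(u,v,\varphi,\psi)\mapsto(u\cdot\varphi,v\cdot\psi)$ is a bijective equivariant morphism from $F_c(V_1,W_1)$ onto the part of $(f\oplus g)_m^{-1}(c)$ where $f_mg_m\neq0$. Therefore
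\begin{align*}
[(f\oplus g)_m^{-1}(0)]&=[V_0][W_0]+[F_0(V_1,W_1)],\\
[(f\oplus g)_m^{-1}(1)]&=[V_0][W_1]+[V_1][W_0]+[F_1(V_1,W_1)].
\end{align*}
Since $V_0$ and $W_0$ are $\Gm$-stable, Lemma \ref{rules}(iii) and (\ref{unit}) allow us to replace the three products by convolutions. The difference of the two lines is then $([V_0]-[V_1])*([W_0]-[W_1])$.
\end{proof}

\begin{proposition}\label{reparam}
For $m\geq1$, we have
\begin{equation}\label{contact}
\eps_m(f)=\big([\mathscr V_m]-[\mathscr X_m]\big)\Lbb^{-md}.
\end{equation}
\end{proposition}

\begin{proof}
For $1\leq n<m$, let $O_n\subset\mathscr L_m$ be the locus where $f(\varphi)$ has order $n$. It suffices to show that $O_n\cap f_m^{-1}(0)$ and $O_n\cap f_m^{-1}(1)$ have the same class. For $\varphi\in O_n$, put
$$\Phi(\varphi)(t)=\varphi\Big(t+\frac{t^{m-n+1}}{nf_n(\varphi)}\Big).$$
The substitutions $t\mapsto t+O(t^2)$ form a group, which preserves $O_n$ and the function $f_n$ on it. On each level set of $f_n$, the map $\Phi$ is one fixed such substitution. So $\Phi:O_n\to O_n$ is a bijective morphism. It is $\mu_m$-equivariant, since $1/f_n(\xi\cdot\varphi)=\xi^{m-n}/f_n(\varphi)$ when $\xi^m=1$. Finally,
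$$f(\Phi(\varphi))\equiv\sum_{j=n}^mf_j(\varphi)t^j\Big(1+\frac{t^{m-n}}{nf_n(\varphi)}\Big)^j\equiv f(\varphi)+t^m\mod t^{m+1}.$$
Thus $f_m\circ\Phi=f_m+1$, and Lemma \ref{rules}(i) applies.
\end{proof}

\section{Proof of Theorems \ref{TSregular} and \ref{TSformal}}\label{end}
It remains to pass from $m\geq1$ to $m=0$. Call a series in $\M[[T]]$ {\it proper} if it equals $P/Q$, where $Q$ is a finite product of factors $1-\Lbb^aT^b$, with $a\in\mathbb Z$ and $b\geq1$, and $P\in\M[T]$ has degree less than $\deg Q$. Proper series form a module over $\M$, stable under multiplication by the fractions $q_i$. The next lemma is a form of the Hadamard product lemma of \cite{DL3} and \cite{Loo}.

\begin{lemma}\label{proper}
A constant proper series is zero. If $\sum_{m\geq0}\alpha_mT^m$ and $\sum_{m\geq0}\beta_mT^m$ are proper, then so is $\sum_{m\geq0}(\alpha_m*\beta_m)T^m$.
\end{lemma}

\begin{proof}
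The first assertion holds because the leading coefficient of $Q$ is a unit. For the second, since $1-\Lbb^aT^b$ divides $1-\Lbb^{ac}T^{bc}$, we may give both series the same denominator $\prod_{i=1}^s(1-\lambda_iT^n)$, where the $\lambda_i$ are powers of $\Lbb$. A series is proper with this denominator exactly when its sequence of coefficients is killed by $\chi(\tau)=\prod_i(\tau-\lambda_i)$, where $(\tau\alpha)_m=\alpha_{m+n}$. So the double sequence $(\alpha_m*\beta_{m'})$ is killed by $\chi(\tau_1)$ and $\chi(\tau_2)$, where $\tau_1,\tau_2$ shift the two indices. For each $i$,
$$\prod_j(\tau_1\tau_2-\lambda_i\lambda_j)\equiv\lambda_i^s\chi(\tau_2)\mod(\tau_1-\lambda_i).$$
Hence $\prod_{i,j}(\tau_1\tau_2-\lambda_i\lambda_j)$ lies in the ideal $(\chi(\tau_1),\chi(\tau_2))$ and kills the double sequence. Now restrict to $m=m'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TSregular} and \ref{TSformal}]
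Put $\eps_0(f)=1-\mathscr S_f$, and let $\mathscr V_0$ be a point. We have $\mathscr V_{m-1}\times\A_k^d=\mathscr V_m\sqcup\mathscr X'_m$, and by Lemma \ref{rules}(iii) the actions on these varieties may be ignored. Hence $\sum_{m\geq0}[\mathscr V_m]\Lbb^{-md}T^m=(1-Z'_f(T))/(1-T)$, and Proposition \ref{reparam} gives
$$\sum_{m\geq0}\eps_m(f)T^m=\frac{1-Z'_f(T)}{1-T}-\big(\mathscr S_f+Z_f(T)\big).$$
Both terms on the right are proper, by Proposition \ref{DL}. For the first, this is because $1/(1-T)$ is proper. For the second, each $q_i+1$ is proper, hence so is $\prod_{i\in I}q_i-(-1)^{|I|}$, and we compare with (\ref{defS}).

The same holds for $g$ and $f\oplus g$. By Lemma \ref{proper}, the series
$$\sum_{m\geq0}\big(\eps_m(f\oplus g)-\eps_m(f)*\eps_m(g)\big)T^m$$
is proper. It is constant by Proposition \ref{mult}, so it is zero. The vanishing of its constant term is (\ref{TS}), and multiplying by $(-1)^{d_1+d_2}$ gives Theorem \ref{TSformal}.

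By Subsection \ref{zeta} and Proposition \ref{DL}, a regular function has the same motivic Milnor fiber at a point as its Taylor series there. Theorem \ref{TSregular} is therefore a special case.
\end{proof}

\end{document}
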